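\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ed}{ed}

\title{A short proof of the Alon--Boppana--type bound for very dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhang proved that a graph on $n \gg_\epsilon 1$ vertices which is $\epsilon$-far from every disjoint union of cliques has least eigenvalue
$$\lambda_n \leq -n^{1/4-\epsilon}.$$
We give a short, self-contained proof. A comparison of two traces gives an inequality between partial sums of eigenvalues. One application of this inequality, at an extremal index, shows that the spectrum decays polynomially. The leading eigenvectors are then rounded to a union of cliques, with no removal lemma.

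With one more lemma, the argument also gives the sharp bound $\lambda_n \leq -\Omega_\epsilon(n^{1/4})$ of Yip and of Xu and Zhou.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a graph on $n$ vertices, with adjacency eigenvalues $\lambda_1 \geq \cdots \geq \lambda_n$. When $G$ is $d$-regular and has large diameter, the \emph{Alon--Boppana bound} \cite{Nilli} gives $\lambda_2 \geq (2-o(1))\sqrt{d-1}$. For dense graphs the picture is different. If $1 \leq d \leq (\frac12-\epsilon)n$, then $\lambda_2 = \Omega_\epsilon(d^{1/3})$ by work of Balla \cite{Balla}, R\"aty--Sudakov--Tomon \cite{RST} and Ihringer \cite{Ihringer}; see \cite{BRST} for a short proof. From density $\frac12$ onwards there are exceptions, since Tur\'an graphs have $\lambda_2 \leq 0$.

Call $G$ \emph{$\epsilon$-close} to a family of graphs if it can be turned into a member of the family by adding or deleting at most $\epsilon n^2$ edges, and \emph{$\epsilon$-far} from the family otherwise. R\"aty, Sudakov and Tomon \cite{RST} conjectured that regular graphs which are $\epsilon$-far from the Tur\'an graphs have $\lambda_2 = \Omega_\epsilon(n^{1/4})$. A construction of de Caen \cite{deCaen} shows that no larger exponent is possible. Complementation turns this into a question about the least eigenvalue, and Zhang determined the exponent in that form, without assuming regularity.

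\begin{theorem}[Zhang \cite{Zhang}]
\label{thm:main}
Let $\epsilon > 0$ and $n \gg_\epsilon 1$.\footnote{That is, $n$ exceeds a constant that depends only on $\epsilon$.} Every $n$-vertex graph that is $\epsilon$-far from a disjoint union of cliques satisfies
$$\lambda_n \leq -n^{1/4-\epsilon}.$$
\end{theorem}

The proof in \cite{Zhang} has three stages. The first expands the identity $A = A \circ A$ for the adjacency matrix in an eigenbasis, and tests it on a Gaussian vector in a suitable subspace. This gives a recursive inequality for the sum of the eigenvalues above a threshold. The second solves the recursion along a sequence of thresholds. The third partitions the vertices, sorts the pairs of parts into dense, sparse and impure ones, and applies the induced removal lemma \cite{AFKS}. Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} derive the recursion by compressing matrices to a subspace. Yip \cite{Yip} extends it from squares to all integer powers, and Xu and Zhou \cite{XZ} use a cubic version.

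In this paper, we give a simpler proof of Theorem~\ref{thm:main}. We keep Zhang's plan, which is to deduce from $A = A\circ A$ that $A$ is nearly of low rank and then to rule out induced three-vertex paths. Each stage is replaced by a shorter argument.
\begin{enumerate}
\item We shift $A$ to be positive semidefinite, and truncate its spectrum by rank instead of by threshold. The key inequality is then a comparison of two traces. There is no subspace to construct, and there are no cross terms between positive and negative eigenvalues to estimate.
\item We do not iterate the inequality. It is used once, at the index where the desired bound is worst.
\item We observe that almost all Gram vectors of the truncated matrix have length at most about $1$. Hence a small set of vertex pairs meets every induced three-vertex path, and a greedy argument finishes the proof.
\end{enumerate}
Beyond the spectral theorem, we need only the Schur product theorem and the monotonicity of eigenvalues. The Schur product theorem was applied to shifted adjacency matrices before, for example in \cite{BRST, JMTZ}. The greedy argument is the pivoting method from correlation clustering \cite{ACN, vZW}, and we include its proof.

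The loss of $n^{\epsilon}$ in Theorem~\ref{thm:main} was recently removed by Yip \cite{Yip} and, independently, by Xu and Zhou \cite{XZ}. By changing only the second stage, we recover their result with an explicit constant.

\begin{theorem}
\label{thm:sharp}
Let $\epsilon > 0$ and $n \gg_\epsilon 1$. Every $n$-vertex graph that is $\epsilon$-far from a disjoint union of cliques satisfies
$$\lambda_n \leq -\frac{\sqrt{\epsilon}}{25}\, n^{1/4}.$$
\end{theorem}

For completeness, we also carry out the routine passage back to the second eigenvalue. The empty and complete graphs count as Tur\'an graphs.

\begin{corollary}
\label{cor:second}
Let $\epsilon>0$ and $n \gg_\epsilon 1$. Every regular $n$-vertex graph that is $\epsilon$-far from the Tur\'an graphs satisfies $\lambda_2 \geq n^{1/4-\epsilon}$, and in fact $\lambda_2 = \Omega_\epsilon(n^{1/4})$.
\end{corollary}

Janzer, Tomon and Yip \cite{JTY} showed how to transfer such eigenvalue bounds to max--cut, so we do not treat max--cut separately. We also do not reprove the results of \cite{JMTZ, Yip} in which $\epsilon$ is a negative power of $n$.

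In Section~\ref{sec:overview} we state three lemmas and deduce Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:square}, \ref{sec:decay} and \ref{sec:round}, and this completes the main proof. Sections~\ref{sec:sharp} and \ref{sec:complement} contain the additional steps for Theorem~\ref{thm:sharp} and Corollary~\ref{cor:second}.

\section{Notation and outline of the proof}
\label{sec:overview}

For real symmetric matrices, $X \preceq Y$ means that $Y-X$ is positive semidefinite, and $X \circ Y$ is the entrywise product. We use two textbook facts \cite[Sections 4.3 and 7.5]{HJ}.
\begin{itemize}
\item \emph{Schur product theorem.} If $X, Y \succeq 0$, then $X \circ Y \succeq 0$.
\item \emph{Monotonicity.} If $X \preceq Y$, then for each $i$ the $i$-th largest eigenvalue of $X$ is at most that of $Y$.
\end{itemize}

Throughout, $G$ is a simple graph on a set $V$ of $n$ vertices, with adjacency matrix $A$. We write $\ed(G)$ for the least number of edge additions and deletions that make $G$ a disjoint union of cliques. Fix any positive number $\lambda \geq -\lambda_n$, so that
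$$B = A + \lambda I \succeq 0.$$
Let $\beta_1 \geq \cdots \geq \beta_n \geq 0$ be the eigenvalues of $B$, and put $\beta_i = 0$ for $i > n$. For an integer $r \geq 1$, let $B_r$ be obtained from the spectral decomposition of $B$ by keeping only the terms of $\beta_1, \dots, \beta_r$. Then $0 \preceq B_r \preceq B$, and there are vectors $x_v \in \RR^r$ for $v \in V$ with
$$(B_r)_{uv} = \langle x_u, x_v\rangle.$$
Set
$$s_r = \frac{\tr B_r}{n} = \frac{\beta_1 + \cdots + \beta_r}{n}.$$
Since $\tr B = \lambda n$, we have $s_r \leq \lambda$ for all $r$.

The first lemma is the counterpart of Zhang's recursive inequality.

\begin{lemma}
\label{lem:square}
For every $r \geq 1$, we have
$$s_r^2 \leq s_{r^2} + \frac{\lambda^2 r^2}{n}.$$
\end{lemma}

When $\lambda$ is below $n^{1/4}$ by a power of $n$, it forces a few eigenvalues to carry almost all of $\sum_i \beta_i^2$.

\begin{lemma}
\label{lem:decay}
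Suppose $\lambda = n^{1/4-\epsilon}$ with $0 < \epsilon < 1/4$. Then for every $r \geq 1$, we have
$$\sum_{i > r} \beta_i^2 \leq \frac{n^2}{\epsilon\, r^{4\epsilon}}.$$
\end{lemma}

The last lemma bounds the edit distance by this tail.

\begin{lemma}
\label{lem:round}
For every $r \geq 1$ there is a constant $K_r$, depending only on $r$, such that
$$\ed(G) \leq 150 \sum_{i>r} \beta_i^2 + K_r \lambda n.$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\epsilon$ strengthens the statement, so assume $\epsilon < 1/4$. Suppose that $\lambda_n > -n^{1/4-\epsilon}$, and take $\lambda = n^{1/4-\epsilon}$. Choose $r$, depending only on $\epsilon$, with $r^{4\epsilon} \geq 300/\epsilon^2$. By Lemmas~\ref{lem:decay} and \ref{lem:round},
$$\ed(G) \leq \frac{\epsilon}{2} n^2 + K_r n^{5/4} \leq \epsilon n^2$$
for $n \gg_\epsilon 1$. So $G$ is $\epsilon$-close to a disjoint union of cliques.
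\end{proof}

\section{The squaring inequality}
\label{sec:square}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
The matrix $A$ has $\{0,1\}$ entries and zero diagonal, so $B \circ B = A + \lambda^2 I$. Also $B \circ B - B_r \circ B_r = (B-B_r)\circ(B+B_r) \succeq 0$ by the Schur product theorem. Therefore
\begin{equation}
\label{eq:schur}
B_r \circ B_r \preceq B \circ B \preceq B + \lambda^2 I.
\end{equation}
Now $B_r \circ B_r$ is the Gram matrix of the vectors $x_v \otimes x_v \in \RR^{r^2}$, so it has at most $r^2$ nonzero eigenvalues. By \eqref{eq:schur} and monotonicity, the $i$-th of them is at most $\beta_i + \lambda^2$. Together with the Cauchy--Schwarz inequality, this gives
$$n s_r^2 = \frac1n \Big(\sum_{v} (B_r)_{vv}\Big)^2 \leq \sum_v (B_r)_{vv}^2 = \tr (B_r \circ B_r) \leq n s_{r^2} + \lambda^2 r^2. \qedhere$$
\end{proof}

\section{Solving the inequality}
\label{sec:decay}

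\begin{proof}[Proof of Lemma~\ref{lem:decay}]
Put $\theta = \frac12 - 2\epsilon$, so that $\lambda = n^{\theta/2}$. As $s_k \leq \lambda$, the ratio $s_k/k^\theta$ attains a maximum $M$ over the positive integers. Fix $k$ with $s_k = Mk^\theta$.

We claim that $M \leq 2$. We may assume $M \geq 1$. Then $k^\theta \leq s_k \leq n^{\theta/2}$, so $k^2 \leq n$ and
$$\frac{\lambda^2k^2}{n} = k^{2\theta}\Big(\frac{k^2}{n}\Big)^{1-\theta} \leq k^{2\theta}.$$
By Lemma~\ref{lem:square} and the maximality of $M$,
$$M^2 k^{2\theta} = s_k^2 \leq s_{k^2} + k^{2\theta} \leq (M+1)k^{2\theta}.$$
Thus $M^2 \leq M+1$, and the claim follows.

Consequently $\beta_i \leq n s_i/i \leq 2n\, i^{-1/2-2\epsilon}$ for every $i$, and
$$\sum_{i>r}\beta_i^2 \leq 4n^2 \int_r^\infty y^{-1-4\epsilon}\,dy = \frac{n^2}{\epsilon\, r^{4\epsilon}}. \qedhere$$
\end{proof}

\section{Rounding the spectral information}
\label{sec:round}

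A \emph{cherry} is a set of three vertices that spans exactly two edges. In place of the removal lemma, we use the pivoting argument of Ailon, Charikar and Newman \cite{ACN}, with the pivot chosen deterministically as by van Zuylen and Williamson \cite{vZW}.

\begin{lemma}
\label{lem:pivot}
Let $F$ be a set of unordered vertex pairs such that every cherry of $G$ contains a pair in $F$. Then $\ed(G) \leq 3|F|$.
\end{lemma}

\begin{proof}
We induct on the number of vertices, the case of no vertices being trivial. For a vertex $u$, let $T_u$ be the set of pairs $vw$ such that $\{u,v,w\}$ is a cherry. Each cherry contributes $3$ to $\sum_u |T_u|$ and at least $1$ to $\sum_u |T_u \cap F|$. So some $u$ has $|T_u| \leq 3|T_u \cap F|$.

Let $U$ consist of $u$ and its neighbors. Then $T_u$ consists exactly of the non-edges inside $U$ and the edges leaving $U$. Changing these pairs turns $U$ into a clique with no edges to $V \setminus U$. All of them meet $U$, so at most $|F| - |T_u \cap F|$ pairs of $F$ lie inside $V \setminus U$. By induction applied to $G[V \setminus U]$,
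$$\ed(G) \leq |T_u| + 3\big(|F| - |T_u \cap F|\big) \leq 3|F|. \qedhere$$
\end{proof}

The next proof borrows two devices from \cite[Section 5]{Zhang}: grouping the vertices by their vectors $x_v$, and testing a cherry with the signs $(1,-1,-1)$.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Call a vertex $v$ \emph{long} if $\|x_v\|^2 > 1.1$. We first show that there are few long vertices. By compactness, the unit sphere of $\RR^r$ splits into $N = N(r)$ cells such that any two vectors in one cell have inner product at least $0.99$. Fix a cell, and let $S$ be the set of long vertices $v$ with $x_v/\|x_v\|$ in that cell. Then $\langle x_u, x_v \rangle \geq 1.1 \cdot 0.99 > 1.05$ for all $u,v \in S$. With $\one_S$ the indicator vector of $S$, we get
$$1.05\,|S|^2 \leq \one_S^\top B_r \one_S \leq \one_S^\top B \one_S \leq |S|^2 + \lambda |S|.$$
Hence $|S| \leq 20\lambda$, and there are at most $20N\lambda$ long vertices in all.

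Let $F$ be the set of pairs $uv$ of distinct vertices such that $u$ or $v$ is long, or $|A_{uv} - \langle x_u, x_v\rangle| > 0.1$. The squares of the entries of $B - B_r$ sum to $\sum_{i>r}\beta_i^2$, and each pair of the second kind contributes more than $0.02$ to this sum. So
$$|F| \leq 50\sum_{i>r}\beta_i^2 + 20N\lambda n.$$
If a cherry with edges $uv$ and $uw$ contained no pair in $F$, we would have
\begin{align*}
\|x_u - x_v - x_w\|^2 &= \|x_u\|^2 + \|x_v\|^2 + \|x_w\|^2 - 2\langle x_u, x_v\rangle - 2\langle x_u, x_w\rangle + 2\langle x_v, x_w\rangle \\
&\leq 3.3 - 1.8 - 1.8 + 0.2 < 0,
\end{align*}
which is absurd. So Lemma~\ref{lem:pivot} applies, and gives the result with $K_r = 60N$.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Theorem~\ref{thm:sharp}: The sharp order of magnitude}
\label{sec:sharp}

To reach $\lambda = cn^{1/4}$, we replace Lemma~\ref{lem:decay} by a bound that uses the higher entrywise powers $X^{\circ j}$. Yip \cite{Yip} discovered that these can be used at a cost of $\lambda^2$ instead of $\lambda^j$. Inequality \eqref{eq:powers} below is a trace version of that fact.

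\begin{lemma}
\label{lem:sharp}
Suppose $4\lambda^4 \leq n$. Then for every $r \geq 1$, we have
$$\beta_r \leq \max\big(2n\, r^{-4/7},\ 2\lambda\sqrt n\big).$$
\end{lemma}

\begin{proof}
Write $t = \beta_r/n$ and $C = B_r$, and assume that $t > 2r^{-4/7}$. Comparing eigenvalues in the common eigenbasis shows that $C \preceq B^2/\beta_r$. Since $(B^2)_{vv} = \deg(v) + \lambda^2 \leq 2n$, we get $C_{vv} \leq 2/t \leq r$ for every vertex $v$.

We claim that for each $j \geq 1$ there is a matrix $E_j \succeq 0$ with
$$C^{\circ j} \preceq B + E_j \quad\text{and}\quad \tr E_j \leq (j-1)\lambda^2 r^j.$$
Take $E_1 = 0$. Given $E_j$, let $Y = C^{\circ(j+1)} - B - C \circ E_j$. By the Schur product theorem and \eqref{eq:schur},
$$Y \preceq C \circ B - B \preceq B \circ B - B \preceq \lambda^2 I.$$
Also $Y \preceq C^{\circ (j+1)}$, which is a Gram matrix of vectors in $\RR^{r^{j+1}}$. By monotonicity, $Y$ has at most $r^{j+1}$ positive eigenvalues, each at most $\lambda^2$. Let $Y_+$ be the positive part of its spectral decomposition, and set $E_{j+1} = C \circ E_j + Y_+ \succeq 0$. Then $C^{\circ(j+1)} \preceq B + E_{j+1}$ and $\tr E_{j+1} \leq r \tr E_j + \lambda^2r^{j+1} \leq j\lambda^2r^{j+1}$. This proves the claim.

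Taking traces and using convexity, we obtain
\begin{equation}
\label{eq:powers}
(rt)^j \leq s_r^j \leq \frac{\tr C^{\circ j}}{n} \leq \lambda + \frac{(j-1)\lambda^2r^j}{n}.
\end{equation}
Note that $2 < rt \leq s_r \leq \lambda$. So there is a least $j$ with $(rt)^j \geq 2\lambda$, and it satisfies $j \geq 2$. For this $j$, inequality \eqref{eq:powers} gives
$$t^j \leq \frac{2(j-1)\lambda^2}{n}.$$
If $j = 2$, then $t \leq 2\lambda/\sqrt n$, as required. If $j \geq 3$, the minimality of $j$ gives $\lambda^2/n \leq (2\lambda)^{-2} \leq (rt)^{-2(j-1)}$. As $2(j-1) \leq 2^j$, it follows that
$$t \leq 2(rt)^{-2(j-1)/j} \leq 2(rt)^{-4/3}.$$
This rearranges to $t \leq 2^{3/7}r^{-4/7}$, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume $\epsilon \leq 1$. Take $\lambda = \sqrt{\epsilon}\,n^{1/4}/25$, so that $4\lambda^4 \leq n$, and suppose that $\lambda_n > -\lambda$. By Lemma~\ref{lem:sharp}, we have $\beta_i^2 \leq 4n^2i^{-8/7} + 2\lambda\sqrt n\,\beta_i$ for all $i$. Since $\sum_i \beta_i = \lambda n$,
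$$\sum_{i>r}\beta_i^2 \leq 28\,r^{-1/7}n^2 + 2\lambda^2n^{3/2}.$$
Lemma~\ref{lem:round} now gives
$$\ed(G) \leq \big(4200\,r^{-1/7} + 0.48\,\epsilon\big)n^2 + K_rn^{5/4}.$$
This is at most $\epsilon n^2$ once we choose $r$, and then $n$, large in terms of $\epsilon$.
\end{proof}

\section{Corollary~\ref{cor:second}: Passing to the complement}
\label{sec:complement}

\begin{proof}[Proof of Corollary~\ref{cor:second}]
We may assume $\epsilon \leq 1$. Let $H$ be the complement of $G$, and let $d$ be its degree. Then $d > \epsilon n$, because $G$ is $\epsilon$-far from $K_n$. The least eigenvalue of $H$ is $-1-\lambda_2(G)$. Put $\rho = \epsilon^2/10$. By Theorems~\ref{thm:main} and \ref{thm:sharp}, applied with $\rho^2$ in place of $\epsilon$, it suffices to show that $\ed(H) > \rho^2n^2$.

Suppose instead that $H$ differs from a disjoint union of cliques $H'$ in at most $\rho^2n^2$ pairs. Then $\sum_v |\deg_{H'}(v) - d| \leq 2\rho^2n^2$. So all but at most $2\rho n$ vertices lie in cliques of $H'$ whose size is within $\rho n$ of $d+1$. If there are $k$ such cliques, then $1 \leq k \leq 2/\epsilon$. Trim each of them to the size of the smallest, and then distribute all other vertices among them so as to form $k$ cliques whose sizes differ by at most one. This moves at most $(2k+2)\rho n$ vertices. Hence $G$ differs from the $k$-partite Tur\'an graph in at most $(\rho^2 + (2k+2)\rho)n^2 \leq \epsilon n^2$ pairs, a contradiction.
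\end{proof}

\begin{thebibliography}{99}

\bibitem{ACN} N.~Ailon, M.~Charikar and A.~Newman, \emph{Aggregating inconsistent information: ranking and clustering}, J. ACM \textbf{55} (2008), Article 23.

\bibitem{AFKS} N.~Alon, E.~Fischer, M.~Krivelevich and M.~Szegedy, \emph{Efficient testing of large graphs}, Combinatorica \textbf{20} (2000), 451--476.

\bibitem{Balla} I.~Balla, \emph{Equiangular lines via matrix projection}, arXiv:2110.15842.

\bibitem{BRST} I.~Balla, E.~R\"aty, B.~Sudakov and I.~Tomon, \emph{Note on the second eigenvalue of regular graphs}, preprint, 2023.

\bibitem{deCaen} D.~de Caen, \emph{Large equiangular sets of lines in Euclidean space}, Electron. J. Combin. \textbf{7} (2000), R55.

\bibitem{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Matrix analysis}, second edition, Cambridge University Press, 2013.

\bibitem{Ihringer} F.~Ihringer, \emph{Approximately strongly regular graphs}, Discrete Math. \textbf{346} (2023), 113299.

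\bibitem{JTY} O.~Janzer, I.~Tomon and F.~Yip, \emph{Tight bounds for positive discrepancy via eigenvalues}, arXiv:2609.37961.

\bibitem{JMTZ} Z.~Jin, A.~Milojevi\'c, I.~Tomon and S.~Zhang, \emph{From small eigenvalues to large cuts, and Chowla's cosine problem}, arXiv:2509.03490.

\bibitem{Nilli} A.~Nilli, \emph{On the second eigenvalue of a graph}, Discrete Math. \textbf{91} (1991), 207--210.

\bibitem{RST} E.~R\"aty, B.~Sudakov and I.~Tomon, \emph{Positive discrepancy, MaxCut, and eigenvalues of graphs}, arXiv:2311.02070.

\bibitem{XZ} L.~Xu and B.~Zhou, \emph{Positive discrepancy of graphs far from Tur\'an graphs}, arXiv:2610.02681.

\bibitem{Yip} F.~Yip, \emph{Lower bounds for the magnitude of the minimum eigenvalue of graphs with applications to MaxCut and Chowla's cosine problem}, arXiv:2610.01657.

\bibitem{Zhang} S.~Zhang, \emph{An Alon--Boppana--type bound for very dense graphs, with applications to max--cut}, arXiv:2507.10037.

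\bibitem{vZW} A.~van Zuylen and D.~P.~Williamson, \emph{Deterministic pivoting algorithms for constrained ranking and clustering problems}, Math. Oper. Res. \textbf{34} (2009), 594--620.

\end{thebibliography}

\end{document}
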